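# Complete coherent reflection from a disordered dipolar Bose gas through static dipolar level shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light scattering from the exact ground state of trapped two-dimensional bosons with repulsive static dipole-dipole interactions. Simulations have shown that the repulsion moderately increases coherent reflection and reduces incoherent scattering. We prove that both effects become complete at one value of the static dipolar level shift. As the number of atoms per square wavelength grows, the peak coherent reflection tends to one, the optical depth diverges, and the lineshape converges to that of an ideal lossless mirror, at a power-law rate. The proof includes all orders of recurrent scattering, requires no crystalline order, and uses no trial many-body wave function. It holds for stationary atoms and with quantized in-plane motion and recoil. For stationary atoms we also prove that no other fixed value of the level shift, zero included, gives the ideal lineshape.

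## I. Introduction

A periodic subwavelength layer of atoms can reflect resonant light completely [1–3]. Disordered layers behave differently. At density $n$ and wavenumber $k$, the collective radiative linewidth is of order $\gamma n/k^2$, where $\gamma$ is the single-atom linewidth. The near-field part of the light-mediated dipole-dipole (DD) interaction fluctuates on the scale $\gamma n^{3/2}/k^3$, which is larger at high density. These fluctuations dephase superradiance [4] and limit the optical depth [5,6] and the refractive index [7].

Position correlations reduce the fluctuations [8]. Bean, Drummond, and Ruostekoski [9] sampled the ground state of up to 200 bosons with static DD repulsion by quantum Monte Carlo methods. Treating the atoms as stationary, they found enhanced coherent reflection and reduced incoherent scattering. The peak reflection nevertheless fell again at their highest densities. The level shifts caused by the static dipoles broadened the resonance and weakened cooperativity in the cases they simulated. Baßler *et al.* [10] studied the same shifts for uncorrelated atoms. They noticed numerically that the line narrows somewhat when the static and resonant couplings are comparable, and tentatively attributed this to subradiant states. Recent work on atomic mirrors with quantized motion relies on a lattice [11] or on Pauli blocking [12].

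Here we show that the oblate-trap model of Ref. [9], in its planar limit, contains a perfect mirror. At one value $D_c$ of the level-shift coefficient, the random static shift of each atom cancels its random near-field shift for a uniform excitation. We prove that the coherent reflection then obeys
$$
1-\max_\Delta R_{\rm coh}\le C_\epsilon\,(k^2/n)^{1/9-\epsilon}
$$
for suitably wide beams and traps (Theorem 1). This holds at almost every chemical potential, including arbitrarily weak static interactions, and with or without atomic motion. Theorem 2 shows that, for stationary atoms, short-range ordering alone cannot produce the ideal mirror lineshape.

The cancellation is related to the absence of clock shifts for spin-independent interactions [13] and to the tunable couplings of dipolar spin models [14]. The tools we adapt are Agmon estimates [15], the usual construction of the thermodynamic limit [16], Fock-space localization [17], local energy comparison as used for Coulomb gases [18], and Kato's smoothness inequality [19].

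Section II defines the model. Section III bounds the position correlations of the ground state, Sec. IV proves the two theorems, and Sec. V discusses their scope.

## II. Theoretical background

### A. Static dipole-dipole interactions

Bosons of mass $M$ move in the $xy$ plane. They carry static dipoles along $z$, equal to $\mu_g$ in the ground level and $\mu_e$ in the excited level. We set $\hbar=M=R_{\rm dip}=1$. Here $R_{\rm dip}=MC_d\mu_g^2/(4\pi\hbar^2)$, with $C_d=\mu_0$ for magnetic and $C_d=1/\epsilon_0$ for electric dipoles. Without light,
$$
H_N=\sum_j\Big[-\tfrac12\nabla_j^2+V(\mathbf r_j)\Big]+\sum_{j<l}v(r_{jl}),\qquad V=\frac{r^2}{2L^2}. \tag{1}
$$
We assume that $v$ is continuous for $r>0$, that $v\ge 1/(2r^3)$ everywhere, and that $v\le 2/r^3$ for $r\ge1$. This covers $v=1/r^3$ and the potential of Ref. [9] with its Lennard-Jones core.

Let $E_N$ be the ground-state energy. We fix a chemical potential $\nu>0$ and choose $N$ to minimize $E_N-\nu N$. The positive ground state is $\Psi$, and $\langle\cdot\rangle$ is the average over positions with weight $\Psi^2$. The central density $n$ is fixed by $\nu$ (Sec. III B). The two parameters of Ref. [9] are then the interaction strength $\sqrt n$ and the optical density parameter $n/k^2$.

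### B. Collective atom-light interactions

We consider a two-level transition with circular polarization in the plane, in the limit of low light intensity. The dipole radiation kernel gives the coupling
$$
\frac{3\gamma}{4}e^{ikr}\Big[\frac1{kr}-\frac{i}{(kr)^2}+\frac1{(kr)^3}\Big]=\frac{J}{r^3}+K(r),\qquad J=\frac{3\gamma}{4k^3}. \tag{2}
$$
We take $k\to0$ at fixed $\nu$ and $J$. Thus $n/k^2\to\infty$ at fixed static interaction strength and fixed transition dipole moment. The symbols $C$ and $c$ denote positive constants independent of $k$, $L$, and the beam width $w$. Expanding the exponential shows that $K$ has no $r^{-2}$ term, so
$$
|K|\le Ck^2/r,\qquad |\nabla K|\le Ck^2(r^{-2}+k/r). \tag{3}
$$

The static dipoles shift the resonance of atom $j$ by [9,10]
$$
\delta^{(j)}=-DW_j,\qquad W_j=\sum_{l\ne j}r_{jl}^{-3},\qquad D=-\frac{C_d\,\mu_g(\mu_e-\mu_g)}{4\pi\hbar}.
$$
Let $\Delta$ be the detuning and $u_j=u(\mathbf r_j)$ the incident Rabi amplitude. The steady-state dipole amplitudes solve $(\Delta+\mathcal H)b=-u$, where
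$$
(\mathcal Hb)_j=i\gamma b_j+\sum_{l\ne j}K(r_{jl})b_l-J(\Lambda b)_j+(D-D_c)W_jb_j-\theta\,\mathcal Tb_j, \tag{4}
$$
$$
(\Lambda b)_j=\sum_{l\ne j}\frac{b_j-b_l}{r_{jl}^3},\qquad D_c=-J .
$$
For $\theta=0$, Eq. (4) is a rearrangement of the stationary-atom equations of Ref. [9]. At $D=D_c$, all $r^{-3}$ terms are contained in the graph Laplacian $\Lambda$, which annihilates a uniform excitation in every configuration.

The choice $\theta=1$ includes in-plane motion and recoil, with the trap and the short-range core common to both levels. The wave function with atom $j$ excited is then $b_j\Psi$, and
$$
\mathcal T=\Psi^{-1}(H_N-E_N)\Psi=-\sum_l\big(\tfrac12\nabla_l^2+\nabla_l\ln\Psi\cdot\nabla_l\big).
$$
In both cases we use the inner product $(x,y)=\langle\sum_jx_j^*y_j\rangle$ and its norm $\|\cdot\|$.

For $\theta=1$ we assume $|D-D_c|\le1/4$. Since $0\le\Lambda\le2\,{\rm diag}(W_j)$ and $W_j\le2\sum_lv(r_{jl})$, the Hermitian part of $-\mathcal H$ is then a closed form, bounded below, with the form domain of $H_N$. In particular it has compact resolvent.

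### C. Scattered light

The coupling (2) equals $(6\pi\gamma/k^3)(k^2+\frac12\nabla^2)e^{ikr}/(4\pi r)$. The planar Fourier transform of $e^{ikr}/(4\pi r)$ is $i/(2\sqrt{k^2-q^2})$. Subtracting the static part gives
$$
\hat K(\mathbf q)=\frac{3\pi\gamma}{k^2}\Big[\,i\,\frac{1-q^2/2k^2}{\sqrt{1-q^2/k^2}}+\frac{q}{2k}\Big]. \tag{5}
$$
Put $\beta={\rm Im}\,\hat K$. It is supported in $q<k$ and satisfies $\int\beta\,d^2q/(2\pi)^2=\gamma$.

Describe a propagating field by its plane-wave amplitudes $a(\mathbf q)$, each polarized along the transverse projection of the atomic dipole. Its power is proportional to
$$
\|a\|^2=\int\beta|a|^2\,\frac{d^2q}{(2\pi)^2},
$$
and its Rabi amplitude in the plane has the transform $\hat u=\beta a$. For fluctuating fields the norm includes the average $\langle\cdot\rangle$. Define $(Fb)(\mathbf q)=\sum_jb_je^{-i\mathbf q\cdot\mathbf r_j}$. Then
$$
u=F^\dagger a,\qquad {\rm Im}\,\mathcal H=F^\dagger F .
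$$
Plane waves with distinct $\mathbf r_j$ are linearly independent on $q<k$. Hence $\mathcal H$ has no real eigenvalue, and the steady state exists for every $\Delta$.

The reflected field is $iFb$ and the transmitted field is $a+iFb$. Collecting light over the two hemispheres gives
$$
R_{\rm coh}=\frac{\|\langle Fb\rangle\|^2}{\|a\|^2},\quad
T_{\rm coh}=\frac{\|a+i\langle Fb\rangle\|^2}{\|a\|^2},\quad
R_{\rm inc}=T_{\rm inc}=\frac{\|Fb-\langle Fb\rangle\|^2}{\|a\|^2}.
$$
These four quantities sum to one, by the imaginary part of the steady-state equation. For $\theta=1$, the coherent part is the elastic scattering that leaves the atoms in $\Psi$.

The beam is $u(\mathbf r)=f(\mathbf r/w)$ with $kw\ge2$. The profile $f\neq0$ is fixed, and $\hat f$ is smooth and supported in the unit disk. An ideal mirror has the reflection amplitude
$$
r_0(\Delta)=\frac{-i\Gamma}{\Delta+i\Gamma},\qquad \Gamma=\frac{3\pi\gamma n}{k^2}=4\pi nJk .
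$$
Because $\beta(0)=\Gamma/n$, we have $cw^2\le\Gamma\|a\|^2\le Cw^2$. We measure the distance from an ideal line centered at $\Delta_0$ by
$$
\eta(\Delta_0)^2=\frac1{\pi\Gamma}\int_{-\infty}^\infty\frac{\|iFb-r_0(\Delta-\Delta_0)a\|^2}{\|a\|^2}\,d\Delta . \tag{6}
$$
This is a relative error, since $\int|r_0|^2d\Delta=\pi\Gamma$. It controls the coherent lineshape and also gives $\int R_{\rm inc}\,d\Delta\le\pi\Gamma\eta^2$.

## III. Ground-state position correlations

Tile the plane with unit cells $\alpha$, centered at $\mathbf x_\alpha$ and containing $m_\alpha$ atoms. Besides the trapped gas, we use the gas with $V=0$ in a square of side $s$ with Dirichlet walls. Its grand-canonical ground-state energy is $\Omega_s(\nu)=\min_N(E_N-\nu N)$.

### A. Short-range ordering

For independent atoms, even the mean of the near-field sum $W_j$ is infinite. The static repulsion makes all its moments finite.

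**Lemma 1.** *For every $p\ge0$ and every cell,*
$$
\Big\langle\sum_{j\in\alpha}(1+W_j)^p\big(1+|\nabla_j\ln\Psi|^2\big)\Big\rangle\le C_p,\qquad\langle m_\alpha^p\rangle\le C_p .
$$
*The bounds are uniform in the trap or square, and for $\nu$ in bounded sets. In the trap, $N\le CL^2$ for $L\ge1$.*

*Proof.* Let $\varphi$ be a bounded real Lipschitz function of the positions, symmetric in the atoms other than $j$. The Schrödinger equation gives $\langle\varphi\Psi|H_N-E_N|\varphi\Psi\rangle=\frac12\langle|\nabla\varphi|^2\rangle$. The terms of $H_N$ that do not involve atom $j$ are bounded below by $E_{N-1}$, and $E_N-E_{N-1}\le\nu$. Therefore
$$
\int|\nabla_j(\varphi\Psi)|^2+\big\langle\varphi^2[W_j+2V(\mathbf r_j)]\big\rangle\le2\nu\langle\varphi^2\rangle+\langle|\nabla\varphi|^2\rangle . \tag{7}
$$
Take $\varphi=\chi(\mathbf r_j)Y^{p/2}$, with $\chi(\mathbf r)=e^{-|\mathbf r-\mathbf x_\alpha|}$ and $Y=\min(1+W_j,Y_0)$. The full gradient obeys $|\nabla W_j|^2\le18W_j^{8/3}$, so $|\nabla\varphi|^2\le\varphi^2(2+9p^2Y^{2/3})$. Equation (7) gives
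$$
\langle\chi^2Y^{p+1}\rangle\le C_p\langle\chi^2Y^{p+2/3}\rangle .
$$
Hölder's inequality then gives $\langle\chi^2Y^{p+1}\rangle\le C_p\langle\chi^2\rangle$. The first term of Eq. (7) bounds $\langle\varphi^2|\nabla_j\ln\Psi|^2\rangle$ by the same expression. We let $Y_0\to\infty$ and sum over $j$.

It remains to bound $\langle\sum_j\chi(\mathbf r_j)^2\rangle$. An atom in a cell with $m$ atoms has $1+W_j\ge m/3$. The estimate just proved therefore implies
$$
\sum_{\alpha'}\chi(\mathbf x_{\alpha'})^2\langle m_{\alpha'}^2\rangle\le C\sum_{\alpha'}\chi(\mathbf x_{\alpha'})^2\langle m_{\alpha'}\rangle .
$$
By the Cauchy–Schwarz inequality, both sides are at most $C\sum_{\alpha'}\chi(\mathbf x_{\alpha'})^2\le C$. This proves the first bound, and the second follows from $m\le3(1+W_j)$.

Finally, $\varphi=1$ gives $\langle V(\mathbf r_j)\rangle\le\nu$. On average at least half of the atoms thus lie within $r\le2\sqrt\nu L$, so $N\le CL^2$. ∎

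### B. Equation of state

We use the following standard construction [17]. Given a many-body state and a function $0\le\chi\le1$, there is a localized mixed state whose reduced density matrices are the original ones multiplied by $\chi$ in every argument. Its position distribution is obtained by keeping each atom independently with probability $\chi(\mathbf r_j)^2$.

Write $\Omega[\cdot]$ for the expectation of $H-\nu N$, and $\rho_1$ for the mean density. If $\sum_i\chi_i^2=1$, the localized states obey
$$
\sum_i\Omega[\Psi_{\chi_i}]\le\Omega[\Psi]+\frac12\int\rho_1\sum_i|\nabla\chi_i|^2 . \tag{8}
$$
The last term comes from the localization formula for the kinetic energy. The interaction can only decrease, because $v\ge0$ and $\sum_i\chi_i(\mathbf x)^2\chi_i(\mathbf y)^2\le1$.

**Lemma 2.** *There is a convex function $P(\nu)$ such that $|\Omega_s(\nu)+P(\nu)s^2|\le Cs\ln s$ for $s\ge2$, uniformly for $\nu$ in bounded sets.*

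*Proof.* Fill a large square of side $S$ with copies of the ground state of side $s$, separated by corridors of unit width. By Lemma 1, a cell at distance $t$ from the edge of its square interacts with the other squares with energy at most $C/(1+t)$. The cost per square is at most $Cs\ln s$, so
$$
\limsup_{S\to\infty}\frac{\Omega_S}{S^2}\le\frac{\Omega_s+Cs\ln s}{(s+1)^2}.
$$
Conversely, apply Eq. (8) to the ground state of side $S$. Choose the $\chi_i$ with bounded gradients, supported in squares of side $s$ that overlap in strips of unit width. Lemma 1 bounds the gradient term by $Cs$ per square, so
$$
\liminf_{S\to\infty}\frac{\Omega_S}{S^2}\ge\frac{\Omega_s-Cs}{(s-1)^2}.
$$
Since $|\Omega_s|\le Cs^2$, the limit $-P$ exists and has the stated error. The function $P$ is convex because each $-\Omega_s$ is. ∎

We call $\nu>0$ *regular* if $n=P'(\nu)$ exists and
$$
P(\nu+t)\le P(\nu)+nt+Ct^2\qquad(|t|\le1). \tag{9}
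$$
This says that the compressibility is finite. A convex function is twice differentiable almost everywhere, so almost every $\nu$ is regular.

A sparse array of localized atoms shows that $P(\nu)>0=P(0)$, and hence $n>0$. Arbitrarily weak interactions are also included. Indeed, Eq. (7) gives $\langle W_j\rangle\le2\nu$, while the mean of $W_j$ in any large configuration in a square is at least $c(N/s^2)^{3/2}$. Thus $P(\nu)\le C\nu^{5/3}$ and $n\le P(2\nu)/\nu\le C\nu^{2/3}$.

### C. Local density fluctuations

For a square $Q$ of side $s$ containing $N_Q$ atoms, let $\xi_Q=N_Q/s^2-n$. Define $\Phi(x)=\min(x^2,|x|)$.

**Lemma 3.** *Let $\nu$ be regular, $s\ge4$, and $V\le1/s$ on $Q$. In the trapped ground state, $\langle\Phi(\xi_Q)\rangle\le C\ln s/s$.*

*Proof.* Let $Q^\pm$ be the concentric squares of side $s\pm2$. Choose $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ with bounded gradients, with $\chi_{\rm in}=1$ on $Q$ and $\chi_{\rm in}=0$ outside $Q^+$. The state $\Psi_{\rm out}$ has no atoms in $Q$. Combine it with the Dirichlet ground state of $Q^-$. The trap energy of the added atoms is at most $Cs$, and their interaction with $\Psi_{\rm out}$ is at most $Cs\ln s$.

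Since $\Psi$ minimizes $\Omega$, Eq. (8) gives
$$
\Omega[\Psi_{\rm in}]+\Omega[\Psi_{\rm out}]-Cs\le\Omega[\Psi]\le\Omega[\Psi_{\rm out}]+\Omega_{s-2}(\nu)+Cs\ln s .
$$
Hence $\Omega[\Psi_{\rm in}]\le-P(\nu)s^2+Cs\ln s$.

In the sector of $\Psi_{\rm in}$ with $N'$ atoms, put $\xi'=N'/s^2-n$. For any $|t|\le1$, Lemma 2 and Eq. (9) give
$$
H-\nu N'\ge\Omega_{s+2}(\nu+t)+tN'\ge-P(\nu)s^2+s^2(t\xi'-Ct^2)-Cs\ln s .
$$
Optimizing $t$ in each sector yields $\langle\Phi(\xi')\rangle\le C\ln s/s$.

Finally, $|N'-N_Q|$ is at most the number of atoms in $Q^+\setminus Q$. Lemma 1 therefore gives $\langle(\xi'-\xi_Q)^2\rangle\le C/s^2$, and we conclude with $\Phi(x+y)\le4\Phi(x)+4y^2$. ∎

## IV. Optical response

### A. A bound to all orders of recurrent scattering

Subradiant modes can make $(\Delta+\mathcal H)^{-1}$ arbitrarily large, which obstructs a perturbation expansion. Their total emission is nevertheless limited by energy conservation.

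**Lemma 4.** *With $\varrho=(\mathcal H-i\Gamma)u$,*
$$
\eta(0)\le\frac{\|\varrho\|}{\Gamma^{3/2}\|a\|}+\frac{\|Fu-\Gamma a\|}{\Gamma\|a\|}. \tag{10}
$$

*Proof.* For $x(t)=e^{i\mathcal Ht}x$ we have $d\|x(t)\|^2/dt=-2\|Fx(t)\|^2$. Thus $\int_0^\infty\|Fx(t)\|^2dt\le\|x\|^2/2$. The Laplace transform of $Fx(t)$ is $iF(z+\mathcal H)^{-1}x$. It belongs to the Hardy space of the upper half-plane, and Plancherel's theorem gives
$$
\int\|F(\Delta+\mathcal H)^{-1}x\|^2d\Delta\le\pi\|x\|^2 . \tag{11}
$$
For $\theta=0$, this is applied to each configuration and then averaged. The steady state satisfies the exact identity
$$
iFb-r_0a=\frac{i}{\Delta+i\Gamma}\Big[F(\Delta+\mathcal H)^{-1}\varrho-(Fu-\Gamma a)\Big].
$$
For the first term use $|\Delta+i\Gamma|\ge\Gamma$ and Eq. (11). For the second use $\int|\Delta+i\Gamma|^{-2}d\Delta=\pi/\Gamma$. ∎

### B. Compensated level shifts

**Theorem 1.** *Let $\nu$ be regular and $\theta\in\{0,1\}$. For every $\epsilon>0$ there is a constant $C$ such that, whenever $k\le1/8$, $w\ge2/k$, and $L\ge w/k$,*
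$$
\eta(0)\le\bar\eta\equiv CL^\epsilon\Big(\frac1{kw}+k^{4/3}w+\frac{|D-D_c|}{k}\Big). \tag{12}
$$
*The average of $1-R_{\rm coh}=T_{\rm coh}+T_{\rm inc}+R_{\rm inc}$ over $|\Delta|\le\bar\eta^{2/3}\Gamma$ is at most $4\bar\eta^{4/3}$.*

In particular, choose
$$
w=k^{-7/6},\qquad L=k^{-3}, \tag{13}
$$
and let $|D-D_c|\le k^{7/6}$. After renaming $\epsilon$, we obtain $\eta(0)\le Ck^{1/6-\epsilon}$ and
$$
1-\max_\Delta R_{\rm coh}\le C\Big(\frac{k^2}{n}\Big)^{1/9-\epsilon},\qquad
\max_\Delta\,(-\ln T_{\rm coh})\ge\Big(\frac19-\epsilon\Big)\ln\frac n{k^2}-C .
$$

*Proof.* We estimate the right-hand side of Eq. (10). Factors $\ln w$ and $s^\epsilon$ are absorbed into $L^\epsilon$ by renaming $\epsilon$.

*Step 1: summation rules.* Let $\sigma(\mathbf x)=1+|\mathbf x|/w$. A derivative of $u$ of order $i\le2$ is bounded by $Cw^{-i}\sigma^{-4}$. Splitting the integration domains gives
$$
\int\frac{\sigma(\mathbf y)^{-3}}{|\mathbf x-\mathbf y|}d^2y\le\frac{Cw}{\sigma(\mathbf x)},\qquad
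\int\frac{\sigma(\mathbf y)^{-3}}{(1+|\mathbf x-\mathbf y|)^2}d^2y\le\frac{C\ln w}{\sigma(\mathbf x)}. \tag{14}
$$
Close pairs are handled by $r_{jl}^{-p}\le C(1+W_l)(1+r_{jl})^{-p}$ for $0\le p\le3$.

Suppose that $|x_j|\le\sum_{l\ne j}(1+W_l)^2\kappa(\mathbf r_j,\mathbf r_l)$, where $\kappa\ge0$ changes by at most a constant factor under unit displacements. Put $I(\mathbf x)=\int\kappa(\mathbf x,\mathbf y)d^2y$. By Lemma 1, $X_\alpha=\sum_{l\in\alpha}(1+W_l)^2$ has bounded moments of all orders. Hölder's inequality gives $\langle m_\alpha X_{\alpha'}X_{\alpha''}\rangle\le C\langle m_\alpha\rangle^\epsilon$, and hence
$$
\|x\|^2\le C\sum_\alpha\langle m_\alpha\rangle^\epsilon I(\mathbf x_\alpha)^2 .
$$
Consequently,
$$
I\le B\sigma^{-2}\ \Rightarrow\ \|x\|\le CBw,\qquad
I\le B\sigma^{-1}\ \Rightarrow\ \|x\|\le CL^\epsilon Bw . \tag{15}
$$
The second rule uses
$$
\sum_\alpha\langle m_\alpha\rangle^\epsilon\sigma(\mathbf x_\alpha)^{-2}\le N^\epsilon\Big(\sum_\alpha\sigma(\mathbf x_\alpha)^{-2/(1-\epsilon)}\Big)^{1-\epsilon}\le CL^{2\epsilon}w^2 . \tag{16}
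$$

*Step 2: near field and motion.* Lemma 1 directly gives
$$
\|u\|\le Cw,\qquad\|Wu\|\le Cw,\qquad\|\mathcal Tu\|\le C .
$$
For the Laplacian, use $|u_j-u_l|\le C(r_{jl}/w)\sigma(\mathbf r_l)^{-3}$ when $r_{jl}\le w$. Use $|u_j|+|u_l|$ otherwise. With $r=|\mathbf x-\mathbf y|$, Step 1 applies to
$$
\kappa=\frac{C\sigma(\mathbf y)^{-3}}{w(1+r)^2}+\frac{C\sigma(\mathbf x)^{-3}}{(w+r)^3}.
$$
Then $I\le C\ln w/(w\sigma)$, so $\|\Lambda u\|\le CL^\epsilon$.

*Step 3: density fluctuations.* Tile the plane with squares $Q$ of side $s=k^{-2/3}$ and centers $\mathbf y_Q$. Note that $4\le s\le w$. We claim that
$$
\langle m_\alpha\xi_Q^2\rangle\le C\langle m_\alpha\rangle^\epsilon s^{-1+3\epsilon}\sigma(\mathbf y_Q)^2,\qquad
\langle m_\alpha(1+|\xi_Q|)^2\rangle\le C\langle m_\alpha\rangle^\epsilon, \tag{17}
$$
and that both bounds also hold with $m_\alpha$ replaced by 1.

The second bound follows from Lemma 1 and Hölder's inequality. If $V>1/s$ somewhere on $Q$, then $L\ge ws$ implies $\sigma(\mathbf y_Q)\ge c\sqrt s$, so the second bound implies the first. Otherwise write
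$$
m_\alpha\xi_Q^2\le m_\alpha^\epsilon\cdot\Phi(\xi_Q)^{1-2\epsilon}\cdot\big[m_\alpha^{1-\epsilon}\Phi(\xi_Q)^{2\epsilon}(1+|\xi_Q|)\big].
$$
Apply Hölder's inequality with exponents $1/\epsilon$, $1/(1-2\epsilon)$, and $1/\epsilon$, followed by Lemmas 1 and 3.

For a smooth function $\phi$ on $Q$,
$$
\Big|\sum_{l\in Q}\phi(\mathbf r_l)-n\int_Q\phi\Big|\le s^2|\phi(\mathbf y_Q)||\xi_Q|+Cs^3(1+|\xi_Q|)\sup_Q|\nabla\phi| . \tag{18}
$$

*Step 4: retarded interaction.* Let $e_j=\sum_{l\ne j}K(r_{jl})u_l-n(K*u)(\mathbf r_j)$.

Squares within distance $s$ of $\mathbf r_j$ contain only points with $r<3s$. Their contribution to $|e_j|$ is at most
$$
Ck^2s\Big[\sigma(\mathbf r_j)^{-3}+\sum_{l\neq j}(1+W_l)\,\sigma(\mathbf r_l)^{-3}(1+r_{jl})^{-2}\Big].
$$
By Eqs. (14) and (15), its norm is at most $CL^\epsilon k^2sw$.

For each remaining square, let $r_Q=|\mathbf r_j-\mathbf y_Q|$. Equations (3) and (18) bound its contribution by
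$$
Ck^2s^2\sigma(\mathbf y_Q)^{-4}\Big[\frac{|\xi_Q|}{r_Q}+(1+|\xi_Q|)\Big(\frac{ks}{r_Q}+\frac s{r_Q^2}\Big)\Big].
$$
Take the supremum of the coefficients over $\mathbf r_j\in\alpha$. Minkowski's inequality and Eqs. (14) and (17) then bound the total contribution of these squares, in the norm $\langle\sum_{j\in\alpha}|\cdot|^2\rangle^{1/2}$, by
$$
\frac{C\langle m_\alpha\rangle^{\epsilon/2}k^2}{\sigma(\mathbf x_\alpha)}\Big[w\big(s^{-1/2+3\epsilon/2}+ks\big)+s\ln w\Big].
$$
Sum the squares of these bounds using Eq. (16). Since $s^{-1/2}=ks=k^{1/3}$ and $s\le k^{1/3}w$, we obtain
$$
\|e\|\le CL^\epsilon k^{7/3}w^2 .
$$

The remaining continuum term is $g=nK*u-i\Gamma u$. By Eq. (5), $|\hat g|\le C\Gamma|\hat u|/(kw)$, so $\int|g|^2\le C$. The function $g$ is band-limited to $q\le1$. The Sobolev inequality on each cell therefore gives $\sum_\alpha\sup_\alpha|g|^2\le C$, and thus $\|g\|\le C$.

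Now
$$
\varrho=i\gamma u+e+g-J\Lambda u+(D-D_c)Wu-\theta\mathcal Tu .
$$
Since $\gamma\le Ck^3$, we have shown that
$$
\|\varrho\|\le CL^\epsilon\big(1+k^{7/3}w^2+|D-D_c|w\big). \tag{19}
$$

*Step 5: emitted field.* For $q<k$, apply Eqs. (17) and (18) to $\phi=u\,e^{-i\mathbf q\cdot\mathbf r}$. The root-mean-square value of $Fu-n\hat u$ is at most $CL^\epsilon k^{1/3}w^2$ for each $\mathbf q$. The weight $\beta$ integrates to $\gamma$. Also $n\hat u-\Gamma a=\Gamma a[\beta(q)/\beta(0)-1]$, and the bracket is at most $C/(kw)^2$ in magnitude on the support of $a$. Hence
$$
\frac{\|Fu-\Gamma a\|}{\Gamma\|a\|}\le CL^\epsilon k^{4/3}w+\frac C{(kw)^2}. \tag{20}
$$
Because $\Gamma^{3/2}\|a\|\ge ckw$, Eqs. (10), (19), and (20) prove Eq. (12).

*Step 6: peak reflection.* Let $\mathcal E(\Delta)$ be the integrand of Eq. (6) with $\Delta_0=0$. It is the sum of $R_{\rm inc}$ and the squared relative error of the mean field. Thus
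$$
1-R_{\rm coh}=T_{\rm coh}+2R_{\rm inc}\le2|1+r_0|^2+2\mathcal E\le2\Delta^2/\Gamma^2+2\mathcal E .
$$
Its average over $|\Delta|\le t\Gamma$ is at most $2t^2/3+\pi\bar\eta^2/t$. Taking $t=\bar\eta^{2/3}$ completes the proof. ∎

### C. Uncompensated level shifts

**Theorem 2.** *Let $\nu$ be regular, $\theta=0$, and $D\ne D_c$ fixed. Along the sequence (13),*
$$
\liminf_{k\to0}\ \inf_{\Delta_0}\ \eta(\Delta_0)>0 .
$$

For stationary atoms and fixed $D$, the ideal mirror line therefore appears if and only if $D=D_c$.

*Proof.* Define
$$
\mathcal H_0=\mathcal H+\Delta_0,\qquad A=1+|\Delta_0|,\qquad y_j=[\Delta_0+(D-D_c)W_j]u_j .
$$
Equation (20) gives $\|u\|^2=(a,Fu)=\Gamma\|a\|^2[1+o(1)]\ge cw^2$. We first show that $\|y\|\ge cAw$, and then that an ideal line would force $\|y\|=o(Aw)$.

*Step 1: the near-field sums must fluctuate.* Atoms with no neighbor within a distance $\ell$ contribute at most $Cw^2/\ell^2$ to $\|u\|^2$. Fix $\ell$ so large that this is less than $\|u\|^2/2$. Let $\zeta\ge0$ be smooth, equal to 1 on $[0,\ell]$ and zero beyond $2\ell$. Define the vector field
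$$
Z_j=\sum_{l\ne j}\zeta(r_{jl})(\mathbf r_l-\mathbf r_j)\cdot\nabla_l .
$$
It leaves $\mathbf r_j$ fixed, and $-Z_jW_j=3\sum_l\zeta(r_{jl})r_{jl}^{-3}$. For any constant $W_0$, integration by parts gives
$$
cw^2\le-\Big\langle\sum_j|u_j|^2Z_jW_j\Big\rangle
=\Big\langle\sum_j|u_j|^2(W_j-W_0)\big({\rm div}Z_j+2Z_j\ln\Psi\big)\Big\rangle .
$$
The integration by parts is justified by truncating $W_j$ and using Lemma 1.

If $r_{jl}<2\ell$, the number of atoms within $2\ell$ of either atom is at most $C(1+W_l)$. Therefore
$$
\sum_j|u_j|^2\big({\rm div}Z_j+2Z_j\ln\Psi\big)^2\le C\sum_l\sigma(\mathbf r_l)^{-8}(1+W_l)^2\big(1+|\nabla_l\ln\Psi|^2\big).
$$
The mean of the right-hand side is at most $Cw^2$. The Cauchy–Schwarz inequality yields $\|(W-W_0)u\|\ge cw$ for every $W_0$, so $\|y\|\ge cw$. We also have $\|y\|\ge c|\Delta_0|w-Cw$. Together these give $\|y\|\ge cAw$.

*Step 2: operator bounds.* We have
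$$
\|y\|\le CAw,\qquad\|\mathcal H_0u-y\|\le Ckw,\qquad\|\mathcal H_0^\dagger y\|\le CA^2w . \tag{21}
$$
The first bound is Lemma 1, and the second follows from Eq. (19) at $D=D_c$. In the third, Lemma 1 handles the diagonal terms. The off-diagonal $r^{-3}$ terms obey the first rule in Eq. (15) with $B=CA$. The terms with $K$ obey the second rule with $B=CAk^2w$, and $L^\epsilon k^2w\to0$ for small $\epsilon$.

*Step 3: contradiction.* Suppose that $\eta(\Delta_0)\to0$ along a subsequence. Consider
$$
r(z)=-i\,(u,(z+\mathcal H_0)^{-1}u)/\|a\|^2 .
$$
The difference $r-r_0$ belongs to the Hardy space, with squared boundary norm at most $\pi\Gamma\eta^2$. Cauchy's formula gives $|r(i\tau\Gamma)-r_0(i\tau\Gamma)|^2\le\eta^2/(4\tau)$. Hence $r(i\tau\Gamma)\to-1/(1+\tau)$ for each fixed $\tau>0$.

Let $x=i\tau\Gamma(i\tau\Gamma+\mathcal H_0)^{-1}u$. Since ${\rm Im}\,\mathcal H_0\ge0$, we have $\|x\|\le\|u\|$. Moreover $(u,x)=-\tau\Gamma\, r(i\tau\Gamma)\|a\|^2$. It follows that
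$$
\|u-x\|^2\le\Big[\frac2{1+\tau}+o(1)\Big]\|u\|^2,\qquad
\|\mathcal H_0x\|=\tau\Gamma\|u-x\|\le C\tau kw .
$$
Insert these bounds and Eq. (21) into the identity
$$
\|y\|^2=(y,y-\mathcal H_0u)+(\mathcal H_0^\dagger y,u-x)+(y,\mathcal H_0x).
$$
The result is $\|y\|^2\le CA^2w^2[(1+\tau)k+\tau^{-1/2}+o(1)]$. Letting $k\to0$ and then $\tau\to\infty$ contradicts Step 1. ∎

## V. Concluding remarks

The enhancement of coherent reflection found in Ref. [9] can be made complete, without a lattice and without assuming stationary atoms. The static dipoles play three roles. They bound the near-field sums (Lemma 1), they suppress density fluctuations on the scale of the wavelength (Lemma 3), and at $D=D_c$ their level shifts remove the remaining near-field disorder from the driven mode. Theorem 2 shows that the third role is indispensable for the ideal lineshape of stationary atoms.

For a transition dipole $d$, the condition $D=D_c$ reads
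$$
C_d\,\mu_g(\mu_e-\mu_g)=\frac{d^2}{2\epsilon_0}.
$$
It does not involve the density or the positions. For polar molecules, the static moments can be varied with an electric field. For magnetic atoms with $\mu_g=10\mu_B$ and $\mu_e-\mu_g=\mu_B$, a 700 nm transition would need a full linewidth $2\gamma\approx2\pi\times250$ Hz. This is far narrower than the 626 nm dysprosium line, consistent with the negligible shifts estimated for that line in Ref. [9]. It is also below the recoil frequency, which is why the case $\theta=1$ matters. We have not identified a specific transition that meets the condition.

The theorems concern a strictly planar gas at zero temperature and low light intensity. They are asymptotic, with unoptimized constants and exponents, and give no numerical guarantee at $N=200$. They control frequency integrals and peak values rather than every individual detuning. Theorem 2 excludes the full-width mirror line but not a narrower reflection resonance. For stationary atoms in a finite sample, the right-hand side of Eq. (10) involves only static position correlations up to third order. It could therefore be evaluated from Monte Carlo configurations without solving the scattering problem.
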